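\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,xspace,tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\crown}{\textsc{Max-Crown}\xspace}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{\bf Box Contact Representations: No PTAS for Trees,\\
but a PTAS with Near Contacts for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the problem \crown, which models semantic word clouds, each vertex of an edge-weighted graph is an axis-aligned box of prescribed width and height. The boxes must be placed without overlap so as to maximize the weight of the edges whose boxes touch. Polynomial-time approximation schemes (PTASs) are known for stars and for unweighted planar graphs of bounded degree. For trees, outerplanar graphs and planar graphs, only constant factors are known.

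We show that none of these three classes has a PTAS unless $\mathrm{P}=\mathrm{NP}$: the problem is APX-complete for unweighted trees of height two in which all boxes are squares. In contrast, suppose that we also accept a gap of $\eps$ times the size of the larger box as a contact. For boxes of bounded aspect ratio and arbitrary sizes, we then obtain a $(1-\eps)$-fraction of the exact optimum in polynomial time, on all weighted planar and minor-free graphs. Both geometric conditions are needed. Hardness returns if the aspect ratio is unbounded, or if the tolerance is measured by the smaller box or by any proper weighted geometric mean of the two sizes.
\end{abstract}

\section{Introduction}

A word cloud summarizes a text by printing its main words at sizes that reflect their importance. It is more informative if related words stand next to each other. Barth et al.~\cite{barth} turned this aim into an optimization problem. The input is a graph $G=(V,E)$ with a positive \emph{profit} $p(e)$ for each edge and, for each vertex~$v$, an axis-aligned rectangle or \emph{box}~$B_v$ of rational width $w(v)$ and height $h(v)$. A \emph{representation} translates the boxes so that their interiors are pairwise disjoint. It \emph{realizes} an edge if the two boxes share a boundary segment of positive length. The problem \crown, the maximization version of \emph{Contact Representation of Word Networks}, asks for a representation whose realized edges have maximum total profit.

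The realized edges form a planar graph, so planar inputs are a basic case. Many maximization problems have a PTAS on planar graphs, and most of these are easy on trees. In this paper we settle whether \crown has a PTAS on these classes.

\paragraph{Previous Work.}
Barth et al.~\cite{barth} proved strong NP-hardness for trees and gave constant-factor approximations for stars, trees, planar graphs and graphs of bounded degree. Bekos et al.~\cite{bekos}, whose paper is our starting point, obtained the ratios $2+\eps$ for trees ($2$ without weights), $3+\eps$ for outerplanar graphs, $5+\eps$ for planar graphs, and the first constant ratio for general graphs. They gave PTASs for stars and for unweighted planar graphs of bounded degree. They also proved APX-completeness for weighted bipartite graphs. Their hard instances contain the incidence graph of a 3-dimensional matching instance and are not planar. To our knowledge, a PTAS had not been excluded for any class of planar graphs.

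N\"ollenburg et al.~\cite{nvw} studied a variant in which all boxes have the same height and are assigned to rows in a given order. Haase and Kindermann~\cite{hk} gave a PTAS for its integer version with polynomially bounded widths. Outside graph drawing, APX-hardness has been proved for other problems in which pieces must be fitted to one another, such as $1\times n$ jigsaw puzzles~\cite{jigsaw} and the packing of star-shaped polygons~\cite{stars}. The pieces in those problems are rigid, whereas the boxes of a tree can slide and change sides.

\paragraph{Model.}
Two boxes \emph{touch} if they intersect, possibly in a single point. All our results hold whether or not such point contacts count as realizing an edge, and $\opt$ denotes the optimum in either model. As in~\cite{bekos}, boxes of non-adjacent vertices may touch, and APX-hardness is shown by proving that some constant ratio larger than~1 is NP-hard to achieve.

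The \emph{size} of $v$ is $s(v)=\max\{w(v),h(v)\}$, and its \emph{aspect ratio} is $s(v)/\min\{w(v),h(v)\}$. All distances are $L_\infty$-distances. An edge $uv$ is \emph{$\eps$-near} in a representation if its boxes are at distance at most $\eps\cdot\max\{s(u),s(v)\}$. This is one way to reward more than immediate neighbors, a direction that Bekos et al.\ suggest among their open problems. The boxes keep their exact dimensions and may not overlap. We always compare the profit of the near edges with the optimum $\opt$ for true contacts, so our guarantee for near contacts is a bicriteria one.

\paragraph{Our Contribution.}
Table~\ref{tab:res} lists our results. The first main result is that \crown is APX-complete on trees (Theorem~\ref{thm:trees}). The trees are unweighted and have height two, and all boxes are squares. Apart from the root, all degrees are at most~10 and all sizes are within a factor of~10. This is close to the border of tractability in three respects. Height one admits a PTAS~\cite{bekos}, and so do bounded degree and bounded size ratio, even on weighted minor-free graphs (Theorem~\ref{thm:exact}). Barth et al.\ also used a tree of height two for NP-hardness. To obtain a gap, we let neighboring subtrees interlock so that they test an \emph{equation} between numbers, and we show that each failed test wastes a constant amount of space.

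\begin{table}[tb]
\centering\small
\caption{Earlier and new results for \crown. The new algorithms allow arbitrary profits.}
\label{tab:res}
\begin{tabular}{@{}lllll@{}}
\toprule
Graph class & Boxes & Ratio in~\cite{bekos} & New & Ref.\\
\midrule
\multicolumn{5}{@{}l}{\emph{True contacts}}\\
tree, unweighted & squares & $2$ & APX-complete & Thm.~\ref{thm:trees}\\
tree & any & $2+\eps$ & APX-complete & Thm.~\ref{thm:trees}\\
outerplanar & any & $3+\eps$ & APX-complete & Thm.~\ref{thm:trees}\\
planar & any & $5+\eps$ & APX-complete & Thm.~\ref{thm:trees}\\
minor-free, bd.\ degree & any & $1+\eps$ (planar, unw.) & $1+\eps$ & Thm.~\ref{thm:exact}\\
minor-free & similar dimensions & $5+\eps$ (planar) & $1+\eps$ & Thm.~\ref{thm:exact}\\
\midrule
\multicolumn{5}{@{}l}{\emph{Near contacts}}\\
minor-free & bd.\ aspect ratio & & $1+\eps$ & Thm.~\ref{thm:near}\\
tree, smaller tolerance & squares & & no PTAS & Thm.~\ref{thm:tolerance}\\
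planar, treewidth 2 & any & & no PTAS & Thm.~\ref{thm:thin}\\
\bottomrule
\end{tabular}
\end{table}

The second main result is a PTAS with near contacts on minor-free graphs, for boxes of bounded aspect ratio (Theorem~\ref{thm:near}). Degrees, sizes and profits are arbitrary. As the hardness for trees shows, reducing to bounded treewidth is not enough, because unrelated parts of the graph compete for the same space. We show that a near-optimal representation can be rearranged into a hierarchy of constant depth in which this competition is described by a few counters. Theorems~\ref{thm:tolerance} and~\ref{thm:thin} show that the tolerance has to be measured by the larger box and that the bound on the aspect ratio cannot be dropped.

\paragraph{Runtimes.}
Our algorithms are deterministic and polynomial in the binary length of the input. The exponent depends on $\eps$, on the excluded minor, and on the assumed bound on aspect ratio, degree or dimensions. It is very large, and we have not tried to reduce it.

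\section{Some Basic Results}
\label{sec:basic}

This section provides two lemmas for later use. The first lets us assume that the input has bounded treewidth and that the solution we compete with has no long paths. It combines two known theorems in the tradition of Baker~\cite{baker}.

\begin{lemma}\label{lem:paths}
For every graph $H$ and $\eps\in(0,1/2)$ there are constants $t$ and $\Lambda$ with the following property. Given an $H$-minor-free graph $G=(V,E)$, we can list in polynomial time $\lceil 2/\eps\rceil$ induced subgraphs of treewidth at most~$t$. For every $E^*\subseteq E$, one of them has a spanning subgraph $F$ such that $E(F)\subseteq E^*$, $p(E(F))\ge(1-2\eps)p(E^*)$, and every path in $F$ has at most $\Lambda$ vertices.
\end{lemma}
\begin{proof}
Let $a=\lceil 2/\eps\rceil$. Demaine et al.~\cite{dhk} compute in polynomial time a partition of $V$ into $a$ sets such that deleting any one set leaves treewidth at most $t=O_H(a)$. We list these $a$ subgraphs. Every edge is missing from at most two of them, so one of them keeps a $(1-\eps)$-fraction of $p(E^*)$.

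Dvo\v{r}\'ak and Sereni~\cite{ds} show that every graph of treewidth at most $t$ has a random vertex set~$X$ that contains each vertex with probability at most $1/a$ and whose deletion leaves treedepth at most some $r=r(t,a)$. Paths in a graph of treedepth $r$ have fewer than $2^r$ vertices. Removing the edges incident to $X$ loses at most $\eps\,p(E^*)$ in expectation, so some outcome gives~$F$.
\end{proof}

\begin{lemma}\label{lem:four}
In any representation, a square of side $a$ meets at most four boxes whose width and height both exceed $a$.
\end{lemma}
\begin{proof}
Enlarge the square slightly about its center, keeping its side shorter than all sides of these boxes. Each of the boxes contains a corner of the enlarged square in its interior.
\end{proof}

\section{The Model with Near Contacts}
\label{sec:near}

In this section we prove the following theorem. We first define discrete descriptions of representations, called plans. Then we show that a good plan exists, and finally we compute one.

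\begin{theorem}\label{thm:near}
Fix a graph $H$ and numbers $\rho\ge1$ and $\eps>0$. Given a weighted $H$-minor-free graph whose boxes have aspect ratio at most $\rho$, we can compute in polynomial time a representation whose $\eps$-near edges have total profit at least $(1-\eps)\opt$.
\end{theorem}

\subsection{Levels, Frames and Plans}

It suffices to obtain profit $(1-3\eps)\opt$. We may assume that $\eps\le1/4$ and that $\eps$, $\rho$ and the constant $\Lambda$ of Lemma~\ref{lem:paths} are powers of two. Set
\[
\beta=\frac{\eps}{2},\qquad \theta=\frac{\beta}{8\rho},\qquad
\Gamma=\frac{2^{11}\Lambda^3\rho}{\theta},\qquad
d=\bigl(\rho(2\Lambda+3)\bigr)^{2\Lambda}.
\]
We separate the sizes by the usual shifting technique~\cite{hm,ejs}. For $r\in\{0,\dots,2/\eps-1\}$ and $i\in\mathbb{Z}$, let $\ell_i=\Gamma^{r+2i/\eps}$. A vertex $v$ has \emph{level} $i$ if $\ell_i\le s(v)<\ell_{i+1}/\Gamma$. Each vertex is left without a level for exactly one value of~$r$.

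The algorithm tries every subgraph from Lemma~\ref{lem:paths} and every $r$, deletes the vertices without a level, and returns the best result. Deleted boxes are put aside at the end. Fix an optimal representation and let $E^*$ be its set of realized edges. For one of the choices, the remaining graph has a spanning subgraph $F$ with $E(F)\subseteq E^*$, profit at least $(1-3\eps)\opt$, and no path on more than $\Lambda$ vertices. From now on, $G$ denotes this remaining graph and $n$ its number of vertices.

Let $q$ be a vertex of level $i$. The \emph{frame} of $q$ is a square whose side is the least power of two that is at least $2\Lambda s(q)$. It is divided into square \emph{pixels} of side $\pi_i=\theta\ell_i$, which is also a power of two. Since $s(q)/\pi_i\le\Gamma^{2/\eps}/\theta$, a frame has $O(1)$ pixels.

An \emph{address} of a vertex $v$ is a sequence $(q_1,c_1),\dots,(q_j,c_j)$ with $1\le j\le d$ such that
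\begin{itemize}[noitemsep]
\item $q_1,\dots,q_j$ are vertices of strictly increasing levels, and $q_1$ has the level of $v$;
\item each $c_a$ is a pixel of the frame of $q_a$;
\item $B_v$ fits into the frame of $q_1$ when its lower left corner is put on that of $c_1$.
\end{itemize}
The intended meaning is that $B_v$ is placed in this way and that the frame of $q_a$ lies inside the pixel~$c_{a+1}$. We say that the address \emph{names} $q_1,\dots,q_j$.

A vertex $v$ with this address \emph{charges} $2n$ to each pixel in the frame of $q_1$ that meets the interior of $B_v$. If $v=q_1$ and $j\ge2$, it also charges
$\lceil 2n\cdot\area(\text{frame of }v)/\area(c_2)\rceil$ to $c_2$. A \emph{plan} gives each vertex an address so that the following hold.
\begin{enumerate}[label=(A\arabic*),noitemsep]
\item If two addresses name $q$, their parts after the pair containing $q$ are equal.
\item If some address names $q$, then the address of $q$ names $q$, necessarily in its first pair.
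\item The total charge on each pixel is at most $2n$.
\end{enumerate}
The plan is \emph{connected} if, for each named vertex $q$, the vertices whose addresses name $q$ induce a connected subgraph of $G$.

An edge is \emph{certified} if its ends can be called $u$ and $v$ so that, with $q$ the first name in the address of $u$, one of the following holds.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The first name in the address of $v$ is also $q$, and in the frame of $q$ the two boxes are at distance at most $\eps\max\{s(u),s(v)\}$.
\item The address of $v$ has a pair $(q,c)$ other than its first, and every point of $c$ is within distance $\eps s(u)$ of $B_u$.
\end{enumerate}
This depends only on the two addresses. The \emph{value} of a plan is the profit of its certified edges.

\begin{lemma}\label{lem:realize}
From a plan, we can compute in polynomial time a representation in which every certified edge is $\eps$-near.
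\end{lemma}
\begin{proof}
Put each box into its frame as its address prescribes. If the address of a named vertex has a second pair $(q_2,c_2)$, assign its frame to the pixel $c_2$. By (A3), no pixel meets the interiors of two boxes, and a pixel that is assigned a frame meets the interior of no box. Moreover, the frames assigned to a pixel have total area at most that of the pixel.

All these squares have powers of two as sides, so the frames can be packed into the pixel in order of decreasing size. Indeed, at each step the free space is a nonempty union of grid cells of the current size. Unassigned frames of named vertices are placed side by side. This gives a representation. By (A1) and (A2), a box with address $(q_1,c_1),\dots,(q_j,c_j)$ lies inside each of $c_2,\dots,c_j$. Hence certified edges are $\eps$-near.
\end{proof}

\subsection{A Structure Lemma}

We cut the fixed optimal representation into pieces. A \emph{piece} of level $i$ is a connected component, containing a vertex of level~$i$, of the subgraph of $F$ induced by all levels up to~$i$. Its vertices of level $i$ form its \emph{core}. Order all vertices by size, breaking ties arbitrarily. The \emph{leader} of a piece is its last vertex in this order, and it belongs to the core.

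The pieces form a laminar family, and each vertex is in the core of exactly one piece. The \emph{children} of a piece are the maximal pieces properly contained in it. They partition its non-core vertices.

\begin{lemma}\label{lem:pieces}
In the optimal representation, the pieces have the following properties.
\begin{enumerate}[label=(\roman*),noitemsep]
\item The union of the boxes of a piece with leader $q$ has diameter at most $\Lambda s(q)$.
\item Every child of a piece $P$ is joined to the core of $P$ by an edge of $F$.
\item Every vertex belongs to at most $d$ pieces.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Any two boxes of the piece lie on a chain of at most $\Lambda$ touching boxes of size at most~$s(q)$.

(ii) Since $P$ is connected, an edge of $F$ joins the child $P'$ to some $u\in P\setminus P'$. The level of $u$ exceeds that of $P'$, as otherwise $u\in P'$. So the piece with $u$ in its core properly contains $P'$ and is contained in $P$. It therefore equals $P$.

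(iii) We use the volume argument that bounds weak coloring numbers of geometric graphs; see Dvo\v{r}\'ak et al.~\cite{dpuy}. Call $y$ a \emph{successor} of $x$ if $s(y)\ge s(x)$ and $B_y$ is within distance $\Lambda s(x)$ of~$B_x$. Then $B_y$ contains a square of side $s(x)/\rho$ that lies in the square of side $(2\Lambda+3)s(x)$ concentric with~$B_x$. Thus $x$ has at most $C=(\rho(2\Lambda+3))^2$ successors.

If $v$ lies in a piece with leader $q$, follow a path from $v$ to $q$ within the piece. Mark each vertex that is later in the size order than all vertices before it on the path. Both $v$ and $q$ are marked, and each marked vertex other than $v$ is a successor of the previous one. So there are at most $1+C+\dots+C^{\Lambda-1}\le d$ possibilities for~$q$. Distinct pieces have distinct leaders.
\end{proof}

\begin{lemma}\label{lem:structure}
There is a connected plan that certifies every edge of $F$.
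\end{lemma}
\begin{proof}
Consider a piece $P$ of level $i$ with leader $q$, and write $\ell=\ell_i$ and $\pi=\pi_i$. Scale the optimal representation of $P$ by $1+\beta$. By Lemma~\ref{lem:pieces}(i), we can translate the result into the frame of $q$. Shrink each scaled core box about its center to its true dimensions. Every side moves inwards by at least $\beta\ell/(2\rho)=4\pi$. Then move the box left and down by less than $\pi$, so that its lower left corner is that of a pixel. All pixels that meet the box lie in the interior of its scaled version. Hence no pixel meets two core boxes.

For each child $P'$ of $P$, use Lemma~\ref{lem:pieces}(ii) to choose a point $z(P')$ of the optimal representation at which $P'$ touches a core box of $P$. Assign $P'$ to a pixel that contains the image of $z(P')$ in the frame. This image lies in the interior of no scaled core box, so the pixel meets no core box.

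We do this for all pieces. Let $P_1\subset\dots\subset P_j$ be the pieces containing a vertex $v$, where $j\le d$ by Lemma~\ref{lem:pieces}(iii). In the address of $v$, let $q_a$ be the leader of $P_a$, let $c_1$ give the position of $B_v$, and let $c_{a+1}$ be the pixel to which $P_a$ is assigned. Conditions (A1) and (A2) hold by construction. The vertices whose addresses name a leader are exactly those of its piece, so they induce a connected subgraph.

It remains to check (A3) for a pixel that is assigned children of $P$. The boxes in a child have size less than $\ell/\Gamma$, so each child has diameter at most
\[
\zeta=\frac{\Lambda\ell}{\Gamma}=\frac{\pi}{2^{11}\Lambda^2\rho}.
\]
In the optimal representation, the points $z(P')$ of the children assigned to our pixel lie in a square of side $\pi$. All sides of core boxes are longer than $\pi$. By Lemma~\ref{lem:four}, at most four core boxes meet this square, each with at most two of its sides. So the points lie on at most eight axis-parallel segments of length at most~$\pi$. The children lie within distance $\zeta$ of these segments, in a region of area at most $8\cdot2\zeta(\pi+2\zeta)\le48\pi\zeta$.

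The frame of a leader $q'$ has area at most $16\Lambda^2s(q')^2\le16\Lambda^2\rho\cdot\area(B_{q'})$, and the boxes of the leaders are interior-disjoint. Hence the frames assigned to the pixel have total area at most $768\Lambda^2\rho\pi\zeta<\pi^2/2$. Their charges sum to at most $n$ before rounding and at most $2n$ after rounding. This proves (A3).

Finally, let $uv$ be an edge of $F$ where the level of $u$ is at least that of $v$. The piece $P$ with $u$ in its core contains $v$. Every point of the scaled box of $u$ is within distance $\beta s(u)/2+\pi$ of the final box of $u$, and $\pi\le\beta s(u)/8$. If $v$ is also in the core, the two scaled boxes touch. The final boxes are then at distance at most
\[
\beta\bigl(s(u)+s(v)\bigr)/2+2\pi\;\le\;\eps\max\{s(u),s(v)\},
\]
so (a) holds. Otherwise $v$ lies in a child $P'$, and $z(P')$ is within distance $\zeta\le\pi$ of $B_u$ in the optimal representation. After scaling, this distance is at most $2\pi$. Every point in the pixel of $P'$ is therefore within distance $\pi+2\pi+\beta s(u)/2+\pi\le\eps s(u)$ of the final box of $u$, so (b) holds.
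\end{proof}

\subsection{Computing a Plan}

\begin{lemma}\label{lem:dp}
We can compute in polynomial time a plan whose value is at least that of every connected plan.
\end{lemma}
\begin{proof}
We run a dynamic program on a nice tree decomposition of $G$ of constant width, with empty bags at the root and the leaves; see~\cite{cygan}. A state at a node consists of addresses for the vertices of the bag that satisfy (A1) among themselves. For each vertex $q$ named in these addresses, the state also holds one bit and, for each pixel of the frame of $q$, a counter in $\{0,\dots,2n\}$. A vertex has $n^{O(1)}$ addresses and a state has $O(1)$ counters, so there are $n^{O(1)}$ states. For each state we keep the largest profit with which the following transitions reach it.
\begin{itemize}
\item \emph{Introduce $v$.} Choose an address for $v$. For names that are new to the bag, set the bit and the counters to~0.
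\item \emph{Forget $v$.} Collect the profit of the certified edges from $v$ to the rest of the bag, and add the charges of $v$ to the counters. If the address of $v$ names $v$, set the bit of $v$ to~1. Then, for each name that no longer occurs in the bag, require its bit to be~1 and discard its data.
\item \emph{Join.} Combine two states with the same addresses by adding their profits, adding their counters, and taking the disjunction of their bits.
\end{itemize}
A transition is forbidden if a counter would exceed $2n$.

A complete run gives each vertex one address and collects the profit of each certified edge once. We claim that the addresses form a plan. For a named vertex $q$, let $T_q$ be the set of nodes whose states name $q$. The bit of $q$ is tested just above the top node of each connected component of~$T_q$. The test succeeds only if the address of $q$ names $q$ and the component contains the child of the unique node that forgets $q$. Hence (A2) holds and $T_q$ is connected.

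The bags of two adjacent nodes of $T_q$ are nested, so they share a vertex whose address names~$q$. Therefore (A1) extends from single bags to all vertices. A vertex charges only frames that its address names. So all charges to the frame of $q$ are added up along $T_q$, and (A3) holds.

Conversely, take a connected plan. The bags that meet a connected vertex set form a subtree. Thus each $T_q$ is connected, and by (A2) it includes all nodes whose bags contain $q$. All tests succeed, so the plan corresponds to a complete run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
For the right choice of subgraph and shift, Lemmas~\ref{lem:structure} and~\ref{lem:dp} give a plan of value at least $(1-3\eps)\opt$. Lemma~\ref{lem:realize} turns it into a representation.
\end{proof}

\section{The Bounded Case}
\label{sec:exact}

If no box can have many realized edges, a simpler form of the method gives true contacts. The next theorem extends the PTAS of Bekos et al.\ for unweighted planar graphs of bounded degree.

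\begin{theorem}\label{thm:exact}
Fix a graph $H$ and a constant $\kappa$. Weighted \crown on $H$-minor-free graphs admits a PTAS if the maximum degree is at most $\kappa$, or if any two widths and any two heights are within a factor of $\kappa$.
\end{theorem}
\begin{proof}
In both cases, a vertex has at most $\Delta=4(\kappa+2)$ realized edges. Apply Lemma~\ref{lem:paths} to the edges realized by an optimal solution. The components of $F$ have at most $(\Delta+1)^\Lambda$ vertices.

For each connected vertex set $C$ of at most this size, we solve $G[C]$ optimally as in~\cite[Lemma~4]{bekos}. That is, we enumerate the weak orders of the box sides along both axes, which determine all overlaps and contacts, and test each pair of orders by linear programming. It remains to partition the vertices of each listed subgraph into such sets with maximum total value, and to draw the sets far apart.

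For this, we use the dynamic program of Lemma~\ref{lem:dp} with sets as names. Each vertex chooses a set $C$ that contains it, and one counter records how many forgotten vertices chose $C$. When the name $C$ leaves the bag, we require the counter to equal $|C|$ and collect the optimum of $G[C]$. Since the sets are connected, the complete runs are exactly the partitions. The components of $F$ form one of them, so we obtain profit at least $(1-2\eps)\opt$.
\end{proof}

\section{APX-Completeness}
\label{sec:hard}

In this section we prove hardness for trees, and then show that the two geometric conditions in Theorem~\ref{thm:near} are needed.

We reduce from 3-dimensional matching (3DM). An instance has disjoint sets $U_0,U_1,U_2$ of $k$ elements each, and $m$ triples from $U_0\times U_1\times U_2$. A matching is a set of disjoint triples, and it is perfect if it has size $k$. Petrank~\cite{petrank} proved that there are constants $b$ and $\eps_0>0$ for which the following is NP-hard: given an instance in which each element is in at most $b$ triples, distinguish whether it has a perfect matching or all its matchings have size at most $(1-\eps_0)k$. We may assume that every element is in some triple, so $k\le m\le bk$, and that $k$ is larger than any given constant.

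\subsection{A Numerical Problem}

We first pass to a problem with $2n$ \emph{items} and $n$ \emph{targets}, each of which has a positive integer value. A set of targets can be \emph{met} if we can give each of them two items whose values sum to its value, using no item twice. The active and idle items below follow the actual and dummy items in the reduction to \textsc{4-Partition} by Garey and Johnson~\cite{gj}.

\begin{lemma}\label{lem:sums}
From a 3DM instance we can construct in polynomial time $2n$ items and $n$ targets, where $n=3m$, with values at most $Q=(10n)^3$. Each target $y$ comes with two \emph{splits} $y=x_1+x_2=x_1'+x_2'$ into positive integers, and the following hold.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If there is a perfect matching, then all targets can be met, each by one of its two splits.
\item If all but $u$ targets can be met, then there is a matching of size at least $k-u$.
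\end{enumerate}
\end{lemma}
\begin{proof}
Number the elements $1,\dots,3k$ and the triples $1,\dots,m$, and let $N=10n$. Each item has a \emph{type} $j\in\{0,1,2\}$. A triple $e$ has one item of each type $j$, with value $Ne+j$. An element $v\in U_i$ has as many items as it has triples. One of them is \emph{active} and has type $(i+1)\bmod3$, and the others are \emph{idle} and have type $i$. An item of $v$ of type $j$ has value $N^2v-j$. For each triple $e$ and each $v\in e$, there is a target $(e,v)$ with value $N^2v+Ne$.

Two items of triples sum to less than $N^2$. Two items of elements sum to a number within $4$ of a multiple of $N^2$. Since $N\le Ne\le N^2/30$, neither sum is the value of a target. Comparing residues modulo $N$ and $N^2$ now shows that two items meet $(e,v)$ if and only if they are an item of $e$ and an item of $v$ of the same type. For $v\in U_i$, the types $i$ and $(i+1)\bmod 3$ give the two splits.

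For (i), the targets of the triples in the matching use active items, and all other targets use idle items. In both cases a triple uses each type once.

For (ii), call a triple \emph{complete} if its three targets are met. At most $u$ triples are incomplete. The targets of a complete triple use three different types. If its target in $U_i$ uses type $i+1$, then its target in $U_{i+1}$ must use type $i+2$, with indices modulo~3. So a complete triple uses three active items or none. The complete triples that use active items form a matching, because each element has only one active item. If all triples of an element are complete, they use all its items, so the matching covers it. Thus at least $3k-3u$ elements are covered.
\end{proof}

\subsection{Trees of Squares}

\begin{theorem}\label{thm:trees}
Unweighted \crown on trees is APX-complete. More precisely, there is a constant $\eps_1>0$ such that it is NP-hard to distinguish trees for which some representation realizes all edges from trees for which, in every representation, the boxes of at least an $\eps_1$-fraction of the edges do not touch.

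This holds for trees of height two whose boxes are squares with polynomially bounded integer sides, and whose non-root vertices have degree at most~10 and sizes within a factor of~10.
\end{theorem}
\begin{proof}
Membership in APX is known~\cite{barth,bekos}. For hardness, take the items and targets of Lemma~\ref{lem:sums}, and set $\eta=1/(100n)$ and $\delta=\eta/(2Q)$.

\medskip\noindent\emph{Construction.}
The root is a square of side $L=7n+22$. There is one \emph{gadget} for each item and each target. A gadget has a \emph{foot} of side $8$, which is a child of the root. The children of the foot are a \emph{roof} of side $28/3$ and the following \emph{pins}.
\begin{itemize}
\item An item of value $x$ has a \emph{big} pin of side $2+\delta x$ and two \emph{small} pins of sides $1-2\delta x$ and~$1$.
\item A target of value $y$ with splits $x_1+x_2$ and $x_1'+x_2'$ has a big pin of side $2+\delta a$ and a small pin of side $1-2\delta a$ for each of the four numbers $a=x_1,\ 0,\ x_1'-x_1,\ x_2'$.
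\end{itemize}
These four numbers sum to $y$. Pairing the first with the second divides them into two pairs with sums $x_1$ and $x_2$. Pairing the first with the third gives sums $x_1'$ and $x_2'$.

The tree has $20n$ edges. Multiplying all lengths by $3/\delta$ makes them polynomially bounded integers, but we work with the unscaled lengths. The \emph{nominal side} of a big pin is~$2$ and that of a small pin is~$1$. These differ from the true sides by at most $\eta$. For feet and roofs, the nominal side is the true side. The pins of two items and one target have total nominal area $6+6+20=32$. Hence all gadgets together have nominal area
\begin{equation}\label{eq:area}
n\Bigl(32+3\cdot8^2+3\cdot\bigl(\tfrac{28}{3}\bigr)^2\Bigr)\;=\;28n\cdot\tfrac{52}{3}.
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.27,every node/.style={font=\small}]
\fill[black!8] (-2,-2) rectangle (30,0);
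\draw (-2,0)--(30,0);
\node at (14,-1) {root};
\draw (0,0) rectangle (8,8); \draw (20,0) rectangle (28,8);
\draw[fill=black!25] (10,0) rectangle (18,8);
\draw (0,8) rectangle (9.333,17.333);
\draw[fill=black!25] (9.333,8) rectangle (18.667,17.333);
\draw (18.667,8) rectangle (28,17.333);
\foreach \x in {8,18}{
  \draw (\x,0) rectangle +(2,2);
  \draw[fill=black!25] (\x,4) rectangle +(2,2);
  \draw[fill=black!25] (\x,6) rectangle +(2,2);}
\foreach \y in {2,3}{
  \draw (8,\y) rectangle +(1,1); \draw (19,\y) rectangle +(1,1);
  \draw[fill=black!25] (9,\y) rectangle +(1,1);
  \draw[fill=black!25] (18,\y) rectangle +(1,1);}
\node at (4,4) {item $x_1$}; \node at (14,4) {target $y$}; \node at (24,4) {item $x_2$};
\foreach \x in {4.667,14,23.333}{\node at (\x,12.667) {roof};}
\end{tikzpicture}
\caption{A block in the proof of Theorem~\ref{thm:trees}, with the target gadget in gray. The pins fit under the roofs only if $x_1+x_2=y$.}
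\label{fig:block}
\end{figure}

\medskip\noindent\emph{Completeness.}
Suppose that there is a perfect matching, and meet all targets as in Lemma~\ref{lem:sums}(i). For each target we build a \emph{block}; see Fig.~\ref{fig:block}. The foot of the target stands on a horizontal line between the feet of its two items, with gaps of width $2+2\eta$.

The gap next to an item of value $x$ receives the pins of this item, and the target's pins for a pair of numbers with sum $x$. We stack the item's pins upwards along its foot. The big pin occupies the heights $[0,2+\delta x]$, and the small pins occupy $[2+\delta x,4-\delta x]$. We stack the target's pins downwards along its foot. The two big pins have total height $4+\delta x$ and occupy $[4-\delta x,8]$. The two small pins have total height $2-2\delta x$ and occupy $[2+\delta x,4-\delta x]$. The gap is wide enough for one big pin or for two small pins side by side, so no pins overlap.

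The three roofs lie side by side on top of the feet, starting at the left end of the block. Each shares a segment with its own foot. A block has width $28+4\eta$, and $\lceil n/4\rceil(28+4\eta)\le L$. All boxes are squares, so we may rotate the blocks and distribute them over the four sides of the root. This realizes every edge.

\medskip\noindent\emph{Soundness.}
Consider a representation in which the boxes of all but $\lambda$ edges touch. We show in three steps that all but $O(\lambda+1)$ targets can be met. The hidden constants are absolute.

Delete each gadget that has a non-touching edge, counting its edge to the root. Each remaining foot stands on a side of the root, and we assign its gadget to that side. We treat each side in coordinates in which it is $[0,L]\times\{0\}$ and its feet occupy the heights $[0,8]$. Delete also the $O(1)$ gadgets whose feet are not within the horizontal range $[10,L-10]$. Every remaining square of this side lies above $[0,L]$, and its bottom is at a height between $0$ and $8$.

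\smallskip\noindent\emph{Step 1: Almost no space is wasted.}
Consider the vertical lines over $[0,L]$, ignoring the finitely many that contain a side of a square. The \emph{load} of a line is the sum of the nominal sides of the remaining squares of this side that it crosses.

If a line crosses a roof, then all other squares on it are below that roof, because the top of the roof is higher than $8$. These squares lie within the heights $[0,8]$, so they are feet or pins. Their nominal sides sum to an integer that is at most $8/(1-\eta)<9$. Call the line \emph{full} if it crosses a roof and this sum is $8$. A line that crosses no roof has load at most $(10+\eta)/(1-\eta)<11$. So full lines have load $52/3$, and all other lines have load at most $52/3-1$.

A square contributes its nominal side times its true side to the integral of the load, which is at least $1-\eta$ times its nominal area. By~\eqref{eq:area} and since $\eta n=O(1)$, the integral over all four sides is at least $28n\cdot52/3-O(\lambda+1)$. The four sides have total length $28n+88$. Therefore the lines that are not full have total measure $O(\lambda+1)$.

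Call a remaining gadget \emph{clean} if its foot is neither the first nor the last on its side, and the non-full lines within distance $5$ of its foot have measure less than $1/100$. A line is within distance $5$ of at most three feet. Hence all but $O(\lambda+1)$ gadgets are clean.

\smallskip\noindent\emph{Step 2: Almost all gadgets form blocks.}
A \emph{gap} is the rectangle of height $8$ between two consecutive feet. A pin within the heights $[0,8]$ lies in a gap next to its own foot and is flush against that foot. So a full line through a gap crosses pins of total nominal side $8$ that lie in this gap and belong to its two gadgets. Every pin of a clean gadget is crossed by a full line, and hence lies in one of the two adjacent gaps.

Say that a clean item gadget \emph{uses} a gap if one of its pins lies there. We claim that the other foot of such a gap belongs to a target. Suppose that it belongs to an item. Some full line passes through the gap, and the pins of an item have total nominal side $4$. So all six pins of the two items lie in the gap, and the gap has width at least $2$. The lines in the gap within distance $1/2$ of the clean foot miss the small pins of the other gadget. They are not full, which contradicts cleanness.

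Thus every used gap borders a target foot and is used by only one item. There are at most $2n$ such gaps, and each of the $2n-O(\lambda+1)$ clean item gadgets uses at least one. Consequently only $O(\lambda+1)$ of them use two gaps, and $2n-O(\lambda+1)$ gaps next to target feet contain all pins of a clean item gadget. It follows that all but $O(\lambda+1)$ target gadgets are clean and have such a gap on both sides. Call these targets \emph{good}. Each good target has two neighboring items, and different good targets have disjoint pairs of items.

\smallskip\noindent\emph{Step 3: Good targets are met.}
Take a good target of value $y$ whose items have values $x_1$ and $x_2$. Its two gaps contain exactly the pins of these three gadgets, and both have width at least $2$.

Both gaps are narrower than $5/2$. Otherwise, the lines in the two gaps within distance $5$ of the target's foot have measure at least $4.5$, and the full ones among them have measure at least $4.49$. The pins would then contribute at least $8\cdot4.49>32(1+\eta)$ to the integral of the load, although their nominal area is $32$.

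It follows that the line in a gap at distance $3/4$ from one of its feet crosses all pins of that foot in the gap, and also all big pins of the other foot in the gap. The true sides of these pins sum to at most $8$. The pins of an item $x$ have total side $4-\delta x$. The big pins of the target have total side $8+\delta y$, and all its pins have total side $12-\delta y$. Adding the inequalities for the two lines next to the item feet, and those for the two lines next to the target foot, gives
\begin{align*}
(4-\delta x_1)+(4-\delta x_2)+(8+\delta y)&\le16,\\
(2+\delta x_1)+(2+\delta x_2)+(12-\delta y)&\le16.
\end{align*}
Hence $x_1+x_2=y$. (Encoding an equation by two opposite packing constraints is familiar from vector packing~\cite{woeginger}.)

\smallskip
By Lemma~\ref{lem:sums}(ii), there is a matching of size $k-O(\lambda+1)$. If all matchings have size at most $(1-\eps_0)k$ and $k$ is large, then $\lambda=\Omega(\eps_0k)$. The tree has $20n\le60bk$ edges, which proves the theorem.
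\end{proof}

\subsection{Smaller Tolerances}

For boxes of sizes $s\le s'$, Theorem~\ref{thm:near} tolerates a gap of $\eps s'$. One might prefer $\eps s$ or $\eps\sqrt{ss'}$. Neither is enough, even for trees of squares.

\begin{theorem}\label{thm:tolerance}
Fix $\tau>0$ and $c\in(0,1]$. Call an edge between boxes of sizes $s\le s'$ \emph{short} if the boxes are at distance at most $\tau(s/s')^c\,s'$. For trees of squares with polynomially bounded integer sides, it is NP-hard to distinguish whether all edges can be realized or every representation has at most a $(1-\eps_1/2)$-fraction of short edges.
\end{theorem}
\begin{proof}
Take the tree $T$ of Theorem~\ref{thm:trees}, scaled by $3/\delta$, and let $S\ge n$ be its largest side. Let $\gamma=S^{-K}$, where the integer constant $K$ is so large that
\[
\mu:=2\tau\gamma^cS+\gamma S<1/(40n).
\]
Subdivide each edge $uv$ by a square of side $\gamma(s(u)+s(v))/2\le\gamma S$. The new tree has $40n$ edges. Scaling by $2/\gamma$ would make its sides polynomially bounded integers and does not affect shortness.

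In the completeness construction for $T$ we may take all coordinates to be integers, so every contact segment has length at least~$1$. Scale this representation by $1+\gamma$, and shrink every square about its center to its true size. For each edge $uv$, this opens a slit of width exactly $\gamma(s(u)+s(v))/2$. Put the new square into the slit, at the middle of the scaled contact segment. The open $1/2$-neighborhood of that midpoint is covered by the scaled squares of $u$ and $v$. Since $\gamma S<1/40$, the new square is in contact with $u$ and $v$ and meets no other old or new square. So all edges are realized.

Conversely, take any representation of the new tree. If both halves of an edge $uv$ of $T$ are short, then $B_u$ and $B_v$ are at distance at most $\mu$. Remove the new squares and replace each coordinate $x$ by $\lfloor x+\xi\rfloor$, with $\xi$ uniform in $[0,1)$. This map is monotone and preserves integer lengths, so it gives a representation of $T$. Two boxes at distance at most $\mu$ fail to touch afterwards with probability at most $2\mu$. As $20n\cdot2\mu<1$, some $\xi$ makes the boxes of all these edges touch. Hence, if every representation of $T$ has at least $\eps_1\cdot20n$ non-touching edges, then at least $\eps_1\cdot20n$ edges of the new tree are not short.
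\end{proof}

\subsection{Thin Boxes}

Lemma~\ref{lem:pieces}(iii) fails for thin boxes, since one vertex can then be tied to boxes of arbitrarily many scales. This suffices to encode 3DM. The side lengths in the next reduction are exponentially large and have polynomially many bits.

\begin{theorem}\label{thm:thin}
There is a constant $\eps_2>0$ for which the following is NP-hard. Given a weighted planar graph of treewidth at most~2 with arbitrary boxes and a number $R$, distinguish whether $\opt\ge R$ or, in every representation, the $\frac1{10}$-near edges have profit at most $(1-\eps_2)R$.
\end{theorem}
\begin{proof}
Number the elements of a 3DM instance $1,\dots,3k$ and its triples $3k+1,\dots,K$, where $K=3k+m$. Let $\sigma_i=100^i$. Edges are \emph{light}, with profit $1$, or \emph{heavy}, with profit $4b$. A \emph{flag of scale $i$} consists of a \emph{pole} of width $\sigma_i$ and height $1/(2K)$ and a square of side $20\sigma_i$, joined by a heavy edge. A unit square \emph{owns} a flag if it is joined to the pole by a heavy edge.

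One unit square $o$ owns three flags of scale $v$ for each element $v$, and four flags of scale $e$ for each triple $e$. For each triple $e$, we add two unit squares $g_e$ and $h_e$ joined by a light edge. The square $g_e$ owns one flag of scale $e$ whose pole is upright, that is, has width and height exchanged. For each $v\in e$, the square $h_e$ owns four flags of scale $v$, and there is one more, \emph{shared} flag of scale $v$ whose pole has light edges to $o$ and $g_e$. Each triple thus has seven light edges.

Deleting $o$ leaves a forest, so the graph is planar and has treewidth at most~2. Let $W$ be the total profit of the heavy edges and $R=W+3m+k=O(k)$.

Suppose that there is a perfect matching. The unit square $[0,1]\times[-\frac12,\frac12]$ can carry four flags of every scale at once. To see this, put a pole of scale $i$ at
\[
[1,1+\sigma_i]\times\Bigl[\frac{K-i}{2K},\frac{K-i+1}{2K}\Bigr],
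\]
and put its square on top of it, with left side at $x=1+\sigma_i/2$. Smaller flags end to the left of this square, longer poles pass below it, and larger squares begin to its right. Reflections in the two axes of the unit square give the other three flags. The vertical strip above the unit square stays free.

We attach all owned flags with horizontal poles in this way. For a triple $e$ in the matching, we attach its shared flags to $o$ and put $g_e$ on top of $h_e$. For any other triple, we attach its shared flags to $g_e$ and draw $h_e$ separately. In both cases the upright pole stands on $g_e$ and carries its square on its upper end, above all flags of element scales. Different groups are drawn far apart. All heavy edges and $3m+k$ light edges are realized, so $\opt\ge R$.

Now take any representation, and write ``near'' for ``$\frac1{10}$-near''. Say that a flag \emph{hangs at} a unit square if the edges from its pole to its own square and to the unit square are both near. For scale $i$, the square of the flag is then within distance $2\sigma_i+\sigma_i+\sigma_i/10$ of the unit square. This implies:
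\begin{quote}
$(*)$ If two unit squares, possibly equal, are at distance at most $\sigma_i$, then at most four flags of scale $i$ hang at them in total.
\end{quote}
Indeed, the squares of these flags all meet one square of side $10\sigma_i$, so Lemma~\ref{lem:four} applies.

Call a triple $e$ \emph{damaged} if some heavy edge at a pole of scale $e$, or of a scale $v\in e$, is not near. Consider an undamaged triple $e$. None of its shared poles is near both $o$ and $g_e$. Otherwise these two squares are at distance at most $1.2\sigma_v\le\sigma_e$ for some $v\in e$, contradicting $(*)$ for scale $e$. So $e$ has at most four near light edges, and it has four only if $g_eh_e$ is near. In that case, by $(*)$, no shared flag hangs at $g_e$, so all three hang at $o$. By $(*)$ again, the undamaged triples with four near light edges are pairwise disjoint.

A heavy edge that is not near loses profit $4b$. It damages at most $b$ triples, and each of them has at most $3+4$ near light edges. Hence the near edges have profit at most $W+3m+\nu$, where $\nu$ is the maximum size of a matching. If $\nu\le(1-\eps_0)k$, this is at most $R-\eps_0k$.
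\end{proof}

\section{Conclusions and Open Problems}

Unless $\mathrm{P}=\mathrm{NP}$, \crown has no PTAS on trees, and hence none on outerplanar or planar graphs. For boxes of bounded aspect ratio, the obstacle disappears on all minor-free graphs once we tolerate gaps that are small compared with the larger box.

Our inapproximability constants are close to~1, so the best ratios for true contacts remain unknown. In particular, can the ratio $2$ for trees be beaten? Our reduction uses many slightly different heights, and it would be interesting to know whether there is a PTAS on planar graphs for a fixed number of font sizes and unrestricted widths. Finally, Theorem~\ref{thm:thin} leaves open whether near contacts allow an approximation scheme for thin boxes with polynomially bounded integer sides.

\end{document}
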